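\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{setspace}
\usepackage{amsmath}
\usepackage{cite}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\tc}{tc}
\DeclareMathOperator{\tp}{tp}

\begin{document}
\pagestyle{plain}
\footskip=30pt

\title{A short proof that three monochromatic components cover dense
$2$-edge-coloured balanced bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bispo, Kontogeorgiou, Lage, Mota, and Skarmeta showed that
$\lfloor(2n+1)/3\rfloor$ is the least minimum degree that forces a
$2$-edge-coloured spanning subgraph of $K_{n,n}$ to have a cover by at most
three monochromatic components. We give a short proof of their theorem, valid
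for every $n\ge2$, from K\H{o}nig's matching theorem and two edge counts.
\end{abstract}

\maketitle
\onehalfspacing

\section{Introduction}

A basic question in Ramsey theory is how many monochromatic connected pieces
it takes to cover the vertices of an edge-coloured graph. A
\emph{monochromatic component} is a component, possibly a single vertex, of the
spanning subgraph formed by the edges of one colour. We write $\tc_r(G)$ for
the smallest $k$ such that each $r$-edge-colouring of $G$ has at most $k$
monochromatic components that together contain all of $V(G)$. Asking instead
for a partition of $V(G)$ into monochromatic connected subgraphs defines
$\tp_r(G)$.

The question was first studied for complete graphs, notably by
Gy\'arf\'as~\cite{gyarfas} and by Erd\H{o}s, Gy\'arf\'as, and Pyber~\cite{egp},
and for complete bipartite graphs, where Gy\'arf\'as and Lehel conjectured the
bound $\tc_r(K_{n,m})\le 2r-2$ for $r\ge2$; see~\cite{chen}.
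Gy\'arf\'as~\cite{gyarfas} observed that covers by monochromatic components
correspond to vertex covers of $r$-partite hypergraphs. For two colours, this
brings in K\H{o}nig's theorem~\cite{konig} on matchings in bipartite graphs.

Turning to minimum-degree conditions, Bal and DeBiasio~\cite{bal} showed that
$\tc_2(G)\le2$ for every $N$-vertex graph $G$ with $\delta(G)\ge(2N-5)/3$.
Gir\~ao, Letzter, and Sahasrabudhe~\cite{gls} obtained $\tp_2(G)\le2$ under the
same condition when $N$ is large. They also combined K\H{o}nig's theorem with
an edge count to show that $\delta(G)\ge(2N-2t-1)/(t+1)$ implies
$\tc_2(G)\le t$.

For a spanning subgraph $G$ of $K_{n,n}$ and $t=3$, the last result applies
only when $\delta(G)\ge n-1$, but much less is needed. Fern\'andez,
Pavez-Sign\'e, and Stein~\cite{fps} proved that $\delta(G)\ge(13/16+o(1))n$
already gives $\tp_2(G)\le3$. Bispo, Kontogeorgiou, Lage, Mota, and
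Skarmeta~\cite{bklms} then found the exact threshold for $\tc_2(G)\le3$. Their
proof, the only one we are aware of, selects up to two components of each
colour according to the majority colours at the vertices, and works through the
ways in which these components can overlap. Liu and Yang~\cite{liuyang} have
since obtained covers by three components in random bipartite graphs, also
through a long case analysis.

Here we give a much shorter proof of the theorem of~\cite{bklms}, which is
stated below. The use of K\H{o}nig's theorem and the first of our two edge
counts follow Gir\~ao, Letzter, and Sahasrabudhe, and the extremal graph is the
one from~\cite{bklms}. Our contribution is to see that this approach reaches
the exact bipartite threshold once it is supplemented by a second count, based
on paths of length three.

\begin{theorem}[Bispo, Kontogeorgiou, Lage, Mota, and
Skarmeta~\cite{bklms}]\label{thm:main}
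For each integer $n\ge2$, all spanning subgraphs $G$ of $K_{n,n}$ with
$\delta(G)\ge\lfloor(2n+1)/3\rfloor$ satisfy $\tc_2(G)\le3$, while some
spanning subgraph $H$ of $K_{n,n}$ with $\delta(H)=\lfloor(2n+1)/3\rfloor-1$
satisfies $\tc_2(H)\ge4$.
\end{theorem}

\section{Lower-bound construction}\label{sec:lower}

We start with the sharpness assertion of Theorem~\ref{thm:main}. We describe
the graph of~\cite[Section~2]{bklms} by coordinates, which also supply a
colouring that is immediate to check.

\begin{lemma}\label{lem:lower}
If $n\ge2$, then $K_{n,n}$ has a spanning subgraph $H$ such that
$\delta(H)=\lfloor(2n+1)/3\rfloor-1$ and $\tc_2(H)\ge4$.
\end{lemma}

\begin{proof}
Write $n-2=2a+b$ with $a=\lfloor(n-2)/3\rfloor$, so that $0\le a\le b\le a+2$.
Take disjoint sets $X$ and $Y$ of $n$ vertices each, and label their vertices
with ordered pairs as prescribed by the first three rows of the following
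table.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|ccccc}
\text{number of vertices on each side} & 1 & 1 & a & a & b\\
\text{label in }X & (1,1) & (2,2) & (1,4) & (3,2) & (3,4)\\
\text{label in }Y & (3,3) & (4,4) & (3,2) & (1,4) & (1,2)\\ \hline
\text{degree} & a+b & a+b & a+b+1 & a+b+1 & 2a+2
\end{array}
\]
Form $H$ by joining $x\in X$ to $y\in Y$ whenever their labels agree in at
least one coordinate. The resulting degrees are listed in the last row. As
$b\le a+2$, we get
\[
\delta(H)=a+b=n-2-\left\lfloor\frac{n-2}{3}\right\rfloor
=\left\lceil\frac{2n-4}{3}\right\rceil
=\left\lfloor\frac{2n+1}{3}\right\rfloor-1.
\]

Colour an edge red if the labels of its ends agree in the first coordinate, and
blue otherwise. Then the first coordinate is constant on each red component,
and the second is constant on each blue component. A monochromatic component
therefore contains at most one of the four vertices labelled $(1,1)$, $(2,2)$,
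$(3,3)$, and $(4,4)$, and so $\tc_2(H)\ge4$.
\end{proof}

\section{Covering with three components}\label{sec:upper}

The other half of Theorem~\ref{thm:main} is the next lemma, because
$3\lfloor(2n+1)/3\rfloor\ge 2n-1$.

\begin{lemma}\label{lem:upper}
Every bipartite graph $G=(X,Y;E)$ with $|X|=|Y|=n$ and $3\delta(G)\ge 2n-1$
satisfies $\tc_2(G)\le3$.
\end{lemma}

Throughout, the two colours are red and blue. We call a set of vertices
\emph{separated} if no two of its members lie in a common monochromatic
component or, equivalently, if no two are joined by a monochromatic path.

\subsection{Overview of the proof}

If three components do not suffice, then K\H{o}nig's theorem provides a
separated set $S$ of four vertices (Proposition~\ref{prop:separated}). No
vertex has three neighbours in $S$, since two of the three edges would have the
same colour. When one side contains at least three vertices of $S$, counting
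their edges gives $3\delta(G)\le2n-2$. Otherwise $S$ has two vertices on each
side. We then take the two in $Y$ together with a common neighbour of the two
in $X$. No vertex is adjacent to all three of these, and counting their edges
gives the same bound.

\subsection{Finding a separated set}

The only result we use without proof is K\H{o}nig's theorem~\cite{konig} (see
also~\cite[Theorem~2.1.1]{diestel}): \emph{in a finite bipartite graph, the
largest size of a matching equals the smallest size of a vertex cover}, that
is, of a set of vertices meeting every edge. The following consequence is
known. It goes back to Gy\'arf\'as~\cite{gyarfas} and is used
in~\cite{bbggs,gls}; we include its derivation.

\begin{proposition}\label{prop:separated}
If a $2$-edge-coloured graph $G$ has no cover of $V(G)$ by at most three
monochromatic components, then it has a separated set of four vertices.
\end{proposition}

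\begin{proof}
Let $F$ be the bipartite graph with the red components of $G$ on one side and
the blue components on the other, in which a red and a blue component are
adjacent if they share a vertex. For each $v\in V(G)$, the red and the blue
component containing $v$ are adjacent in $F$. Hence the components in any
vertex cover of $F$ cover $V(G)$, and so there are at least four of them. By
K\H{o}nig's theorem, $F$ has a matching $R_1B_1,\dots,R_4B_4$. For each $i$,
choose a vertex shared by $R_i$ and $B_i$. The chosen vertices lie in four
different red components and in four different blue components, as required.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:upper}}

We now show that the degree condition rules out a separated set of four
vertices.

\begin{proof}
Put $\delta:=\delta(G)$, and suppose that some $2$-edge-colouring of $G$ has no
cover by at most three monochromatic components. Let $S$ be a separated set of
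four vertices, given by Proposition~\ref{prop:separated}. As no monochromatic
path of length one or two joins two vertices of $S$,
\begin{enumerate}[(i)]
\item $S$ is an independent set;\label{it:indep}
\item every vertex sends at most one red edge and at most one blue edge to
$S$.\label{it:two}
\end{enumerate}
By the symmetry between $X$ and $Y$, we may assume that $s:=|S\cap X|\ge2$. In
each of the two parts below we obtain $3\delta\le2n-2$, contrary to the
hypothesis.

\medskip
\noindent\textbf{Part 1:} $s\ge3$.
\par\smallskip
We count the edges between $S\cap X$ and $Y$. The $4-s$ vertices of $S\cap Y$
meet none of them by~\ref{it:indep}, and every other vertex of $Y$ meets at
most two by~\ref{it:two}. Thus $s\delta\le2(n-4+s)$. Since $n\ge s\ge3$, the
hypothesis gives $\delta\ge2$, and therefore
\[
3(\delta-2)\le s(\delta-2)\le 2n-8,
\]
that is, $3\delta\le2n-2$.

\medskip
\noindent\textbf{Part 2:} $s=2$.
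\par\smallskip
Write $S\cap X=\{x_1,x_2\}$ and $S\cap Y=\{y_1,y_2\}$. By~\ref{it:indep}, the
neighbours of $x_1$ and $x_2$ are among the $n-2$ vertices of $Y\setminus S$.
Since $2\delta>n-2$, some $y\in Y\setminus S$ is adjacent to both $x_1$
and~$x_2$.

We claim that no vertex $x\in X$ is adjacent to all of $y$, $y_1$, and $y_2$.
Suppose that $x$ is such a vertex. By~\ref{it:two}, both colours appear on the
edges $yx_1,yx_2$, and both appear on the edges $xy_1,xy_2$. So we can choose
$i,j\in\{1,2\}$ such that $yx_i$ and $xy_j$ have the same colour as $xy$. Then
$x_i\,y\,x\,y_j$ is a monochromatic path between two vertices of $S$, which is
impossible.

Hence every vertex of $X$ has at most two neighbours in $\{y,y_1,y_2\}$, and
by~\ref{it:indep} the vertices $x_1$ and $x_2$ have only one each. It follows
that
\[
3\delta\le d(y)+d(y_1)+d(y_2)\le 2(n-2)+2=2n-2.\qedhere
\]
\end{proof}

\end{document}
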